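\documentclass[12pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title[Equation solvability over varieties of monoids]{The complexity of the equation solvability problem over varieties of finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite monoids $M$ for which the equation solvability problem can be decided in randomized polynomial time over every finite member of the variety generated by $M$.
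The answer is an effective condition on the primes that occur in $M$.
We also prove that program satisfiability is tractable over all finite powers of $M$ exactly when $M$ can be represented by block triangular matrices over a finite field, with nilpotent groups and zeros in the diagonal.
Like the known classifications for groups, both results assume the Constant Degree Hypothesis for the algorithms and the randomized Exponential Time Hypothesis for the lower bounds.
\end{abstract}

\maketitle

\section{Introduction}

Deciding whether an equation has a solution is a basic task of algebra.
Over a fixed finite structure exhaustive search always works, and one would like to know when something much faster is possible.
We study this question for finite monoids, groups included.

An \emph{expression} over a finite monoid $M$ is a product of variables and elements of $M$.
The input of the \emph{equation solvability problem} is a pair of expressions, and the question is whether some substitution makes them equal.
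The \emph{equivalence problem} asks the same for all substitutions.
A \emph{program} over $M$ is a product in which every factor is one of two prescribed elements, selected by a Boolean variable.
The \emph{program satisfiability problem} asks whether a given program attains a given value.
Equation solvability reduces to it over groups, and to program satisfiability over $M\times M$ in general.

Goldmann and Russell \cite{GR} showed that equation solvability is in P for nilpotent groups and NP-complete for non-solvable groups.
F\"oldv\'ari \cite{F} found a polynomial time algorithm for semipattern groups by multiplying out triangular matrices.
F\"oldv\'ari and Horv\'ath \cite{FH} extended this to semidirect products of a $p$-group and an Abelian group.
In the other direction, Wei\ss{} \cite{W} and Idziak, Kawa\l{}ek, Krzaczkowski and Wei\ss{} \cite{IKKW1} ruled out polynomial time for all groups that are not metanilpotent, assuming the Exponential Time Hypothesis.

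The strongest classifications rest on the randomized Exponential Time Hypothesis (rETH) and on the Constant Degree Hypothesis (CDH) of Barrington, Straubing and Th\'erien \cite{BST}.
Under these hypotheses, program satisfiability over a group is tractable if and only if the group is an extension of a $p$-group by a nilpotent group \cite{IKKW2}.
The equivalence problem is tractable if and only if the group is metanilpotent \cite{IKK}.
Equation solvability is settled in \cite{IKKW2} for a wide class of groups.
The extensions in \cite{IKK} to congruence modular varieties do not cover monoids.
For these, Barrington, McKenzie, Moore, Tesson and Th\'erien \cite{BMMTT} classified program satisfiability in the aperiodic case. See \cite{T} for further cases.

Equation solvability does not behave well under the usual algebraic constructions.
It is in P over $\mathbf{S}_3\times\mathbf{D}_5$, but under rETH it is intractable over the subgroup $\mathbf{D}_{15}$ \cite{IKKW2}.
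It is therefore natural to ask when the problem is tractable throughout the variety $\Var(M)$ generated by $M$.
We answer this for all finite monoids.
The answer involves a decidable property that we call being \emph{separated}, defined in Section~\ref{sep}.
A group $G$ is separated if it is metanilpotent and, for every prime $q$, its $q$-elements centralize $O_p(G)$ for all but at most one prime $p\neq q$.

\begin{theo}\label{main}
Let $M$ be a finite monoid.
\begin{itemize}
\item[(a)] Assume CDH. If $M$ is separated, then the equation solvability problem is in RP over every finite monoid in $\Var(M)$.
\item[(b)] Assume rETH. If $M$ is not separated, then the equation solvability problem is not in BPP over some finite monoid in $\Var(M)$.
\end{itemize}
\end{theo}

Our second theorem shows that for programs the matrix representations of \cite{F}, suitably widened, are the only source of tractability that survives direct powers.
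We call a monoid \emph{$p$-triangular} if it is isomorphic to a monoid of block upper triangular matrices over $\F_p$ with the following property: in each diagonal position, the non-zero blocks are invertible and form a nilpotent group of order prime to $p$.
Semipattern groups of characteristic $p$ are examples.

\begin{theo}\label{prog}
Let $M$ be a finite monoid.
\begin{itemize}
\item[(a)] Assume CDH. If $M$ is $p$-triangular for some prime $p$, then the program satisfiability problem is in RP over every finite power of $M$.
\item[(b)] Assume rETH. If $M$ is not $p$-triangular for any prime $p$, then the program satisfiability problem over $M\times M$ is not in BPP.
\end{itemize}
\end{theo}

For groups, Theorem~\ref{prog} is the classification in \cite{IKKW2}, and Theorem~\ref{main} needs little beyond the methods of that paper.
Those methods depend on the fact that a solvable instance has many solutions.
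Over a monoid an instance may have just one, because a single zero can annihilate a long product.
Our main tool, Theorem~\ref{join}, shows that the solutions are nevertheless dense in one of polynomially many explicit subcubes.

We do not prove CDH, and we do not classify equation solvability over individual groups or monoids.
At the end of the paper we show that under rETH the form of CDH that we use is also necessary for Theorem~\ref{prog}(a).

Section~\ref{pre} contains the definitions and the results we quote.
In Section~\ref{phases} we prove the density theorem.
We apply it to triangular monoids in Section~\ref{tri} and to separated monoids in Section~\ref{alg}.
The lower bounds are proved in Section~\ref{hard}.

\section{Preliminaries}\label{pre}

\subsection{Separated monoids}\label{sep}
All monoids are finite.
A \emph{subgroup} of $M$ is a subsemigroup that is a group; its identity need not be $1$.
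A \emph{$q$-element} is an element of $q$-power order in some subgroup.
We may assume $|M|\geq 2$, and we put $\omega=|M|!$.
Then $x^\omega$ is idempotent for every $x$, and $x^{\omega-1}$ is the inverse of $x$ if $x$ lies in a subgroup.
Thus expressions may contain such inverses.
The finite members of $\Var(M)$ are the quotients of submonoids of finite powers of $M$.
They include every subsemigroup of $M$ that has an identity.

For a group $G$, let $\gamma_\infty(G)$ be the last term of its lower central series, and let $\Fit(G)$ be its Fitting subgroup.
The group is \emph{metanilpotent} if $\gamma_\infty(G)\leq\Fit(G)$.
We write $O_p(G)$ for the largest normal $p$-subgroup, and $O_{p'}(G)$ for the largest normal subgroup of order prime to $p$.

A submonoid $Y$ is \emph{factorial} if $xy\in Y$ implies $x,y\in Y$.
For an idempotent $e$ let
\[
M_e=\{x\in M : e\in MxM\}.
\]
Every factorial submonoid equals $M_e$ for any idempotent $e$ of its minimal ideal.
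The class $\DS$ consists of the monoids in which every $M_e$ is a submonoid, necessarily a factorial one.
This class is closed under submonoids, quotients and finite products.
If $M\notin\DS$, then a submonoid of $M\times M$ maps onto the Brandt monoid $B_2^1$, which consists of the $2\times2$ matrix units, $0$ and $1$.
See \cite[Section~8.1]{A} and \cite{M} for these facts.

Let $M\in\DS$.
The minimal ideal $J_e$ of $M_e$ contains $e$ and is completely simple, and $G_e=eM_ee$ is the maximal subgroup at $e$.
When $e$ is understood, we write $\ov{x}=exe\in G_e$ for $x\in M_e$.
The Rees representation of $J_e$ shows that
\begin{equation}\label{rees}
w=(we)\,\ov{w}^{\,-1}(ew)\qquad(w\in J_e).
\end{equation}
For $a,b\in M_e$ let $N_e(a,b)$ be the normal closure in $G_e$ of the elements
\[
\ov{uav}^{\,-1}\,\ov{ubv}\qquad(u,v\in M_e).
\]
This group measures the effect of replacing $a$ by $b$ inside a product.
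Put $K_e=N_e(1,e)$.
Then $x\mapsto\ov{x}K_e$ is a homomorphism from $M_e$ onto $G_e/K_e$.

The order of $N_e(a,b)$ does not change if $e$ is replaced by another idempotent $e'\in J_e$.
Indeed, take $s\in eJ_ee'$ and $s'\in e'J_ee$ with $ss'=e$ and $s's=e'$.
The isomorphism $z\mapsto s'zs$ from $G_e$ to $G_{e'}$ maps $N_e(a,b)$ into $N_{e'}(a,b)$, and the roles of $e$ and $e'$ are symmetric.

We call $M$ \emph{separated} if $M\in\DS$, and one can choose a prime $p_0$, and a prime $p_q\neq q$ for each prime $q$, such that for every idempotent $e$
\begin{itemize}
\item[(S1)] $K_e$ is a $p_0$-group;
\item[(S2)] if $g\in M_e$ is a $q$-element, then $|N_e(g^\omega,g)|$ has no prime divisor other than $q$ and $p_q$;
\item[(S3)] if moreover $g\in\gamma_\infty(U)$ for a subgroup $U$, then $N_e(g^\omega,g)$ is a $q$-group.
\end{itemize}
For example, take the Rees matrix semigroup over $\Zb_m$ with sandwich matrix $\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$, and adjoin an identity.
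Here $K_e\cong\Zb_m$ for $e\neq1$, so this monoid is separated exactly if $m$ is a prime power.

If $M$ is a group, then $K_1$ is trivial and $N_1(1,g)$ is the normal closure of $g$.
The description in the Introduction then follows from the next lemma.

\begin{lem}\label{group}
Let $g$ be a $q$-element of a metanilpotent group $G$, with normal closure $L$, and let $p\neq q$ be a prime.
Then $p$ divides $|L|$ if and only if $g$ does not centralize $O_p(G)$.
\end{lem}

\begin{proof}
We have $[O_p(G),g]\leq L$, which gives one direction.
The image of $L$ in the nilpotent group $G/\Fit(G)$ is a $q$-group.
Hence $L\cap O_p(G)$ is a Sylow $p$-subgroup of $L$.
If $g$ centralizes $O_p(G)$, then this Sylow subgroup is central in $L$, and thus a direct factor.
It is trivial, because $L$ is generated by $q$-elements.
\end{proof}

\begin{lem}\label{closed}
If $M$ is separated, then so is every finite member of $\Var(M)$, with the same primes $p_0$ and $p_q$.
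\end{lem}

\begin{proof}
The group $N_e(a,b)$ of a submonoid is contained in the corresponding group of the whole monoid.
In a direct product it is contained in the product of the corresponding groups.
This settles submonoids and products.

Let $\pi\colon M\to T$ be onto, and let $e'\in T$ be idempotent.
The minimal ideal of the factorial submonoid $\pi^{-1}(T_{e'})$ maps onto that of $T_{e'}$.
Hence it contains an idempotent $e$ with $\pi(e)=e'$.
Then $M_e=\pi^{-1}(T_{e'})$, $\pi(G_e)=G_{e'}$ and $\pi(N_e(a,b))=N_{e'}(\pi a,\pi b)$.
Every subgroup $U'$ of $T$ is the image of a subgroup $U$ of $M$.
The $q$-elements of $U'$ and of $\gamma_\infty(U')$ lift to $q$-elements of $U$ and of $\gamma_\infty(U)$, respectively.
Thus $T$ inherits (S1)--(S3).
\end{proof}

\subsection{Triangular monoids}
The following criterion belongs to the theory of Almeida, Margolis, Steinberg and Volkov \cite{AMSV}.
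We include a proof.

\begin{lem}\label{rep}
Let $T\in\DS$.
If $K_e$ and $\gamma_\infty(G_e)$ are $p$-groups for every idempotent $e\in T$, then $T$ is $p$-triangular.
\end{lem}

\begin{proof}
The regular module $\F_pT$ is faithful.
Let $V$ be one of its composition factors.
It suffices to show that the non-zero maps induced by $T$ on $V$ form a nilpotent group of automorphisms, of order prime to $p$.

Choose an idempotent $e$ with $eV\neq0$ and with $TeT$ minimal.
Let $I$ be the ideal $TeT\setminus T_e$, which may be empty.
If $IV\neq0$, then $IV$ spans $V$, and arbitrarily long products of elements of $I$ act as non-zero maps.
A long product has two equal prefixes, so it is a multiple of an idempotent of $I$.
This contradicts the choice of $e$.
Hence $IV=0$, and $exe$ acts as zero for $x\notin T_e$.

If $W$ is a non-zero $G_e$-submodule of $eV$, then $TW$ spans $V$, and so $eTeW$ spans $eV$.
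Thus $W=eV$, and $eV$ is an irreducible $G_e$-module.
Normal $p$-subgroups act trivially on it.
Therefore $K_e$ acts trivially, and $G_e$ induces a nilpotent group of order prime to $p$.
In particular, $exye$ and $(exe)(eye)$ act in the same way for all $x,y\in T$.
Since $TeV$ spans $V$, it follows that $ex$ and $exe$ act in the same way.
The kernel of $e$ is then a proper submodule, hence zero.
So $e$ acts as the identity, and every $x$ acts as $exe$.
\end{proof}

\subsection{Further notations and hypotheses}\label{hyp}
Logarithms have base $2$.
Let $\F$ be a finite field of characteristic $p$ with $|\F|>2$, and let $d\geq1$.
A \emph{$d$-phase} is a product of functions $\{0,1\}^n\to\F^\times$, each depending on at most $d$ variables.
Non-zero constants are $d$-phases.
The class of $d$-phases is closed under products, and under fixing or negating variables.
Every function of one variable is a sum of two $d$-phases.

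Let $\sigma(n)$ be the least number of $d$-phases whose sum is the indicator function of a point of $\{0,1\}^n$.
This number is non-decreasing in $n$, and $\sigma(n+n')\leq\sigma(n)\sigma(n')$.

CDH concerns circuits with AND gates of fan-in $d$ at the inputs, $\mathrm{MOD}_m$ gates in the middle, and a $\mathrm{MOD}_p$ gate at the output.
It states that for fixed $d$, $m$ and prime $p$, such circuits need size $2^{\Omega(n)}$ to compute the conjunction of $n$ bits.
This is known for $d=1$ \cite{BST}; see \cite{KW} for other known cases.
Write a $d$-phase as $\zeta^P$, where $\zeta$ generates $\F^\times$ and $P$ is a polynomial of degree at most $d$ modulo $m=|\F|-1$.
Applying a linear map $\F\to\F_p$ that fixes $1$ to a sum of $\sigma(n)$ phases, we obtain such a circuit of size $O(\sigma(n)n^d)$.
As $\sigma$ is submultiplicative, CDH yields a constant $c=c(\F,d)>0$ with
\begin{equation}\label{cdh}
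\sigma(n)\geq2^{cn}\qquad\text{for all }n.
\end{equation}
We use CDH only through \eqref{cdh}.

By the sparsification lemma \cite{IPZ}, rETH implies that no bounded error randomized algorithm decides satisfiability of 3-CNF formulas with $m$ clauses in time $2^{o(m)}$.
We need two known results for the lower bounds.

\begin{theo}[\cite{GR,IKKW1}]\label{fit}
Assume rETH, and let $G$ be a group that is not metanilpotent.
Then equation solvability over $G$ is not in BPP.
If $G$ is solvable, then neither is the equivalence problem.
\end{theo}

The reductions in \cite{IKKW1} are deterministic and subexponential, so they give this randomized form, as observed in \cite{IKK}.

\begin{theo}[\cite{BBR}, see also \cite{IKK}]\label{bbr}
Let $p\neq r$ be primes.
From a 3-CNF formula with $m$ clauses one can compute, in time $2^{O(\sqrt m\log m)}$, polynomials $P$ over $\F_p$ and $R$ over $\F_r$ of degree $O(\sqrt m)$ whose common Boolean zeros are the satisfying assignments.
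\end{theo}

Here $P$ vanishes when the number of false clauses is divisible by the least power of $p$ above $\sqrt m$, and $R$ is defined in the same way.

\section{Non-zero values of sums of phases}\label{phases}

In this section $\F$ and $d$ are fixed, a phase is a $d$-phase, and we assume \eqref{cdh}.
A \emph{subcube} is a subset of $\{0,1\}^n$ obtained by fixing some coordinates.
Its indicator function is denoted by $\one_C$.
The \emph{join} $C\vee C'$ fixes the coordinates that $C$ and $C'$ fix to the same value.

\begin{lem}\label{part}
For every non-empty $S\subseteq\{0,1\}^n$ there is a partition of $\{0,1\}^n$ into subcubes $Q(x)$, $x\in S$, with $Q(x)\cap S=\{x\}$.
\end{lem}

\begin{proof}
We use induction on $n$.
If $S$ meets both halves $x_n=0$ and $x_n=1$, partition them separately.
Otherwise partition the half containing $S$, and free the last coordinate in every part.
\end{proof}

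The next consequence of CDH is known \cite{IKKW2}.

\begin{lem}\label{dense}
Let $\Phi\neq0$ be a sum of $s$ phases.
Then $\Phi$ is non-zero on at least an $s^{-1/c}$ fraction of $\{0,1\}^n$.
It is also non-zero at a point having at most $c^{-1}\log s$ coordinates equal to $1$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{part} to the support of $\Phi$.
On $Q(x)$ the function $\Phi/\Phi(x)$ is the indicator of a point.
Thus $\dim Q(x)\leq c^{-1}\log s$, which gives the first claim.
For the second, take the part containing the origin.
\end{proof}

We now allow every phase to be multiplied by the indicator of a subcube.
A single term can then be supported on one point, and terms can also cancel down to one point, as in
\[
\prod_{i=1}^n(1-x_i)=1-\sum_{j=1}^n x_j\prod_{i<j}(1-x_i).
\]
In this example the last term is supported next to the surviving point.
We show that something similar always happens.

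\begin{lem}\label{near}
Suppose that $\sum_{i=1}^s\one_{C_i}\varphi_i$ is the indicator of the origin in $\{0,1\}^k$, where the $C_i$ are subcubes and the $\varphi_i$ are phases.
Then some $C_i$ fixes all but at most $\beta=3(1+c^{-1})\log s$ coordinates to $0$.
\end{lem}

\begin{proof}
Put $\kappa=c^{-1}\log s$.
First we show that some $C_i$ has dimension at most $\kappa$.
Let $a$ be the least dimension, and assume $a\geq1$.
For $n\geq k$, multiply the given identity by the indicator of the origin in $n-k$ new variables.
Each term becomes a phase times a conjunction of at most $n-a$ literals.
Hence $\sigma(n)\leq s\,\sigma(n-a)$.
Iteration gives $\sigma(n)\leq\sigma(k)s^{n/a}$.
Letting $n\to\infty$ in \eqref{cdh}, we get $a\leq\kappa$.

Now let $a_i$ be the number of coordinates that $C_i$ does not fix to $0$, and suppose that $a_i>\beta$ for all $i$.
Set each variable to $0$ independently with probability $1/2$.
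Let $Z_i$ count the free coordinates of $C_i$ that were not set, together with the coordinates fixed to $1$ in $C_i$ that were set.
Then $Z_i$ is binomial with parameters $a_i$ and $1/2$.
By Markov's inequality for $2^{-Z_i}$,
\[
\Pr(Z_i\leq\kappa)\leq2^\kappa(3/4)^{a_i}<2^{\kappa-\beta/3}=1/s.
\]
So for some outcome $Z_i>\kappa$ holds for every $i$.
Then every restricted $C_i$ is empty or has dimension greater than $\kappa$.
The restricted sum is still the indicator of the origin, contrary to the first paragraph.
\end{proof}

\begin{theo}\label{join}
Let $\Phi=\sum_{i=1}^s\one_{C_i}\varphi_i\neq0$, where the $C_i$ are subcubes and the $\varphi_i$ are phases.
Then for some $i$ and $j$ the function $\Phi$ is non-zero on at least an $s^{-8-6/c}$ fraction of $C_i\vee C_j$.
\end{theo}

\begin{proof}
Let $S$ be the support of $\Phi$, and take the partition of Lemma~\ref{part}.
We claim that for every $x\in S$ there are $i$ and $j$ with
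\begin{equation}\label{pair}
x\in C_i\vee C_j,\qquad\codim(C_i\vee C_j)\geq\dim Q(x)-2\beta.
\end{equation}
After negating variables we may assume $x=0$.
Apply Lemma~\ref{near} to $\Phi/\Phi(x)$ on $Q(x)$.
We obtain a subcube $C_i$ that meets $Q(x)$ and fixes the free coordinates of $Q(x)$ to $0$, apart from a set $B$ with $|B|\leq\beta$.
Set the coordinates in $B$ to $0$, and apply the lemma on this smaller subcube.
We obtain a subcube $C_j$ that meets it and fixes all but at most $\beta$ of its free coordinates to $0$.
This gives the inequality in \eqref{pair}.
Further, $C_i$ fixes no coordinate outside $B$ to $1$, and $C_j$ fixes no coordinate in $B$ to $1$.
Thus $0\in C_i\vee C_j$, and the claim follows.

Summing over $x\in S$, we get
\[
1=\sum_{x\in S}2^{\dim Q(x)-n}\leq2^{2\beta}\sum_{i,j}\frac{|S\cap(C_i\vee C_j)|}{|C_i\vee C_j|}.
\]
One of these fractions is at least $s^{-2}2^{-2\beta}=s^{-8-6/c}$.
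\end{proof}

\section{Program satisfiability problem over triangular monoids}\label{tri}

From now on implied constants depend only on the fixed monoid and fields.
Consider a program $P$ of length $\ell\geq2$.
For an interval $I$ of positions and a factorial submonoid $Y$, let $C(I,Y)$ be the set of inputs for which all factors in $I$ lie in $Y$.
This set is empty or a subcube.
A \emph{$k$-basic} subcube is a non-empty intersection of at most $k$ such sets.
For fixed $k$, the $k$-basic subcubes can be listed in polynomial time.

\begin{lem}\label{expand}
Let $T$ be $r$-triangular.
Let $\F$ be a finite field with $|\F|>2$ that contains a primitive $q$th root of unity for all primes $q\leq\max(|T|,r)$ other than its characteristic.
There are constants $d$ and $k$ such that the following hold for every function $h\colon T\to\F$ and every program $P$ over $T$ of length $\ell$.
\begin{itemize}
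\item[(a)] Suppose that $\operatorname{char}\F\neq r$, and that the two possible values of each factor have the same diagonal blocks. Then $h(P)$ is a sum of $O(1)$ $d$-phases.
\item[(b)] If $\operatorname{char}\F=r$, then $h(P)$ is a sum of $\ell^{O(1)}$ terms $\one_C\varphi$, where $C$ is $k$-basic and $\varphi$ is a $d$-phase.
\end{itemize}
\end{lem}

\begin{proof}
We multiply out the matrices as in \cite{F}.
A block of $P$ is a sum of $\ell^{O(1)}$ products.
Each product uses off-diagonal blocks at boundedly many positions, and uses one fixed diagonal position along each of the remaining intervals.

In case (a), the entries of $P$ are therefore polynomials of bounded degree over $\F_r$.
Every $\F$-valued function of these entries is a linear combination of additive characters.
Each character gives a function $\zeta^R$, where $\zeta$ is an $r$th root of unity and $R$ has bounded degree.
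This is a $d$-phase.

In case (b), consider the product of the blocks in one diagonal position along an interval $I$.
The elements of $T$ whose block in this position is non-zero form a factorial submonoid $Y$.
The product vanishes outside $C(I,Y)$.
On $C(I,Y)$ it agrees with a program over a nilpotent group of order prime to $r$, obtained by replacing the zero blocks by the identity.
This group is a direct product of $q$-groups, and each of these is unitriangular over $\F_q$.
By (a), every entry of the product is $\one_{C(I,Y)}$ times a sum of $O(1)$ phases.
An entry of a single off-diagonal block depends on one variable, so it is a sum of two phases.
Thus the entries of $P$ have the required form.
So does $h(P)$, which is a fixed polynomial in these entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prog}(a)]
Finite powers of $M$ are $p$-triangular, too.
Choose two $k$-basic subcubes at random, and evaluate the program at a uniformly random point of their join.
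Apply Lemma~\ref{expand}(b) to the indicator $h$ of the target value.
By Theorem~\ref{join}, a trial succeeds with probability $\ell^{-O(1)}$ if a solution exists.
Hence polynomially many trials suffice.
\end{proof}

If the diagonal groups are Abelian, their characters show that $d=1$ is enough over a suitable field.
In this case Theorem~\ref{prog}(a) holds unconditionally.

\section{Equation solvability problem over separated monoids}\label{alg}

A separated monoid may involve several characteristics.
First we reduce an equation to boundedly many conditions in the groups $G_e$.
Then we split these conditions according to primes.
For a sequence $y_1,\dots,y_\ell$ and an interval $I$, let $y_I$ be the product of the entries in $I$.

\begin{lem}\label{cert}
Let $M\in\DS$ and $y_1,\dots,y_\ell\in M$.
One can choose $O(1)$ \emph{marked} positions and $O(1)$ pairs $(I,e)$ with the following properties.
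In each pair, $I$ is an interval, $e$ is an idempotent, and $y_j\in M_e$ for all $j\in I$.
A sequence $y'_1,\dots,y'_\ell$ has the same product as $y_1,\dots,y_\ell$ whenever the two agree at the marked positions and, for every chosen pair,
\begin{equation}\label{cond}
y'_j\in M_e\ \text{ for all }j\in I,\qquad ey'_Ie=ey_Ie.
\end{equation}
\end{lem}

\begin{proof}
We prove this for sequences in a factorial submonoid $Y=M_e$, by induction on $|Y|$.
Call a segment \emph{small} if it is empty, or if its entries lie in a factorial submonoid properly contained in $Y$.
Reading from the left, cut the sequence into blocks $B_1,\dots,B_h$ and a small remainder.
Here each block is not small, but becomes small when its last entry is removed.

For the first $|M|$ and the last $|M|$ blocks, mark the last position and apply the induction hypothesis to the rest.
Apply it also to the remainder.
If $h\leq2|M|$, we are done.
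Otherwise add the pair consisting of the whole interval and $e$.

The product of any $|M|$ consecutive blocks lies in $J_e$.
Indeed, two of its $|M|+1$ partial products are equal.
Hence it is a multiple of $z^\omega$, where $z$ is the product of one or more of the blocks.
The factorial submonoid $M_{z^\omega}\subseteq Y$ contains all entries of a block, so it equals $Y$.
Thus $z^\omega\in J_e$.

Consequently, the products of the two sequences have the form $awb$ and $aw'b$, with the same $a,b\in J_e$.
By \eqref{rees},
\[
awb=(ae\,\ov{a}^{\,-1})\,(eawbe)\,(\ov{b}^{\,-1}eb),
\]
and the same holds for $w'$.
The middle factors agree by \eqref{cond}.
\end{proof}

\begin{lem}\label{split}
Let $M$ be separated and let $e$ be idempotent.
For every prime $r\leq|M|$ there is a homomorphism $\rho_r$ from $M_e$ onto an $r$-triangular monoid, such that
\begin{itemize}
\item[(a)] $\ov{w}$ is determined by the values $\rho_r(w)$;
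\item[(b)] if $r\neq p_0$, then $\rho_r$ maps every idempotent to $1$;
\item[(c)] if $r\neq p_q$ and $g\in M_e$ is a $q$-element, then $\rho_r(g)$ and $\rho_r(g^\omega)$ have the same diagonal blocks.
\end{itemize}
\end{lem}

\begin{proof}
Identify $a,b\in M_e$ if $N_e(a,b)\leq O_{r'}(G_e)$, that is, if $\ov{uav}$ and $\ov{ubv}$ agree modulo $O_{r'}(G_e)$ for all $u,v\in M_e$.
This is a congruence.
Let $\rho_r\colon M_e\to T_r$ be the quotient map.
The groups $O_{r'}(G_e)$ have trivial intersection, which gives (a).
If $r\neq p_0$, then $K_e\leq O_{r'}(G_e)$, and $T_r$ is the group $G_e/O_{r'}(G_e)$.
This gives (b).

We check the assumptions of Lemma~\ref{rep} for $T_r$.
Its groups $K_f$ are trivial if $r\neq p_0$, and they are $r$-groups by Lemma~\ref{closed} if $r=p_0$.
Every subgroup of $T_r$ is the image of a subgroup $U$ of $M_e$.
By (S3), the $q$-elements of $\gamma_\infty(U)$ with $q\neq r$ are identified with the identity of $U$.
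Hence $\gamma_\infty(\rho_r(U))$ is an $r$-group.
Thus $T_r$ is $r$-triangular.

If $r\notin\{q,p_q\}$, then $\rho_r(g)=\rho_r(g^\omega)$ by (S2).
If $r=q$, then the diagonal groups have order prime to $q$.
This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Lemma~\ref{closed} it is enough to treat $M$ itself.
For a tuple of bits $t=(t_q)$, indexed by the prime divisors of $\omega$, let $\mu(t)\in\{1,\dots,\omega\}$ be congruent to $t_q$ modulo the $q$-part of $\omega$ for every $q$.
Thus $\mu(1,\dots,1)=1$ and $\mu(0,\dots,0)=\omega$.
Fix an order on $M$, and substitute
\[
x_i=\prod_{y\in M}y^{\,b_{i,y}\,\mu(t_{i,y})}
\]
into the equation, where $b_{i,y}$ is a bit and $t_{i,y}$ is a tuple of bits as above.
Every value of $x_i$ is obtained.
Write the two sides one after the other, as a sequence of $\ell$ entries.
Each entry is a constant or a power $y^{b_{i,y}\mu(t_{i,y})}$.

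A positive power of $y$ lies in a factorial submonoid exactly if $y$ does.
So the sets $C(I,Y)$ depend only on $b$, and we regard the basic subcubes as sets of vectors $b$.
One trial of the algorithm is the following, for a sufficiently large constant $k$.
\begin{quote}
Choose two $k$-basic subcubes $C$ and $C'$ at random.
Choose $b\in C\vee C'$ and all bits of $t$ uniformly at random.
Test whether $(b,t)$ gives a solution.
\end{quote}

Suppose that a solution exists, and apply Lemma~\ref{cert} to its two sides.
Call an index $(i,y)$ marked if it occurs at a marked position.
Call $(b,t)$ \emph{good} if it agrees with this solution at the marked indices and satisfies all conditions \eqref{cond}.
Good points are solutions.
The first halves of the conditions \eqref{cond} say that $b$ lies in a certain $O(1)$-basic subcube $C_0$.
By Lemma~\ref{split}(a), on $C_0$ the second halves hold if the boundedly many values $\rho_r(y_I)$ are the same as at the given solution.
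We add this requirement to the definition of a good point.
For each characteristic used below we fix a field as in Lemma~\ref{expand}, large enough for all the monoids $\rho_r(M_e)$.

\emph{Varying the bits of one prime.}
Take a good point and a prime $q$.
Let the bits $t_{i,y,q}$ of the unmarked indices vary, and keep all other bits fixed.
Each $\rho_r(y_I)$ is then a program.
The two values of a non-constant factor are $\rho_r(y)^\mu$ and $\rho_r(y)^{\mu'}$, where $\mu,\mu'\geq1$ agree modulo the part of $\omega$ prime to $q$.
They lie in the same factorial submonoids, so the only basic subcube of this program is the whole cube.
Their non-zero diagonal blocks differ by a power of the corresponding block of $\rho_r(g)$, where $g$ is the $q$-part of $y^{\omega+1}$.
By Lemma~\ref{split}(c) these blocks are equal unless $r=p_q$.

Work in characteristic $p_q$.
Apply Lemma~\ref{expand}(b) for $r=p_q$ and Lemma~\ref{expand}(a) for the other primes.
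We find that the indicator of the good points is a non-zero sum of $\ell^{O(1)}$ $d$-phases in the varying bits, for a constant $d$.
Using Lemma~\ref{dense} for one prime after another, we obtain two facts.
\begin{itemize}
\item[(i)] There is a good point $(b^*,t^*)$ such that $t^*$ has $O(\log\ell)$ non-zero bits.
\item[(ii)] If $(b,t)$ is good for some $t$, then it is good for an $\ell^{-O(1)}$ fraction of all $t$.
\end{itemize}
In (ii) the marked indices cost only a constant factor.

\emph{Varying $b$.}
Let $Z$ consist of the marked indices and those with $t^*_{i,y}\neq0$.
Then $|Z|=O(\log\ell)$.
Fix $t=t^*$, fix $b=b^*$ on $Z$, and let the other bits of $b$ vary inside $C_0$.
Now the two values of every non-constant entry are $1$ and an idempotent.
By Lemma~\ref{split}(b), the values $\rho_r(y_I)$ with $r\neq p_0$ do not change.

Apply Lemma~\ref{expand}(b) in characteristic $p_0$.
The preimage under $\rho_{p_0}$ of a factorial submonoid is factorial in $M$.
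Therefore the indicator of the good points is a non-zero sum of $\ell^{O(1)}$ terms $\one_D\varphi$.
Here each $D$ arises from a $k$-basic subcube of $C_0$ by fixing $b=b^*$ on $Z$, for a constant $k$.
By Theorem~\ref{join}, the good points have density $\ell^{-O(1)}$ in $D\vee D'$ for two of these.
Let $C$ and $C'$ be the corresponding $k$-basic subcubes.

A trial chooses $C$ and $C'$ with probability $\ell^{-O(1)}$.
Both are consistent with $b^*$ on $Z$.
Hence a uniform $b\in C\vee C'$ agrees with $b^*$ on $Z$ with probability at least $2^{-|Z|}$, and in that case it is uniform in $D\vee D'$.
So $(b,t^*)$ is good with probability $\ell^{-O(1)}$.
By (ii) the trial succeeds with probability $\ell^{-O(1)}$, and polynomially many trials suffice.
\end{proof}

The argument applies to any substitution, and finds one that gives the same pair of values to the two sides.
Thus under CDH the equivalence problem over a separated monoid is in coRP.

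\section{The complexity of equation solvability over the remaining monoids}\label{hard}

In this section we assume rETH.
As in \cite{IKKW2}, the aim is to evaluate the two polynomials of Theorem~\ref{bbr} on the same variables.
Let $U$ be a group, and let $\eta\colon U\to\F_p$ and $\eta'\colon U\to\F_r$ be fixed functions.
We consider systems
\begin{equation}\label{sys}
\sum_j\eta(w_j)=\alpha,\qquad\sum_j\eta'(w'_j)=\alpha',
\end{equation}
where the $w_j$ and $w'_j$ are expressions over $U$ and the variables range over $U$.

\begin{lem}\label{ridge}
Let $U$ be a cyclic $q$-group, and let $\xi\colon U\to\{0,1\}$ be the indicator of the subgroup $U^q$.
If $p\neq q$ and $\eta$ is not constant, then every polynomial of degree $D$ over $\F_p$ in $\xi(x_1),\dots,\xi(x_n)$ can be written as $\sum_j\eta(w_j)$ in time $(2n)^{O(D+1)}$.
If also $r\notin\{p,q\}$ and $\eta'$ is not constant, then the solvability of \eqref{sys} is not in BPP.
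\end{lem}

\begin{proof}
Over the algebraic closure of $\F_p$, the translates of $\eta$ span a space containing a non-trivial character $\chi$ of $U$.
Hence the span of the functions $\eta(ux_1^{a_1}\cdots x_D^{a_D})$ contains all products $\chi^{a_1}(x_1)\cdots\chi^{a_D}(x_D)$.
These include all characters of $(U/U^q)^D$.
So the span contains every monomial in $\xi(x_1),\dots,\xi(x_D)$.
The coefficients solve a linear system of size $2^{O(D+1)}$ over $\F_p$, and we realize them by repeating terms.
The last claim follows from Theorem~\ref{bbr}.
\end{proof}

The groups $K_e$ give a second way of computing polynomials.
The counting power of Rees matrix monoids with non-trivial $K_e$ is familiar from the work of Tesson and Th\'erien, see \cite{T}.

\begin{lem}\label{tau}
Let $M\in\DS$ and $z\in K_e$.
There is an expression $\tau_z(w)$ with constants in $J_e$ such that $\tau_z(1)=z$, and $\tau_z(w)=e$ for all $w\in J_e$.
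\end{lem}

\begin{proof}
For $u,v\in M_e$ consider
\begin{equation}\label{cross}
\ov{uwv}\;\ov{wv}^{\,-1}\,\ov{w}\;\ov{uw}^{\,-1}.
\end{equation}
This is an expression in $w$ with constants $e,eu,ve\in J_e$.
For $w\in J_e$, formula \eqref{rees} gives $\ov{uwv}=\ov{uw}\,\ov{w}^{\,-1}\ov{wv}$, so its value is $e$.
For $w=1$ its value is $\ov{uv}\,(\ov{u}\,\ov{v})^{-1}$.
The conjugates of these elements generate $K_e$.
Take for $\tau_z$ a suitable product of conjugates of the expressions \eqref{cross}.
\end{proof}

A third way arises when a subgroup interacts with $K_e$.
For $u,v,w\in M_e$ put
\[
\delta_{u,v}(w)=\ov{uwv}\,(\ov{u}\,\ov{w}\,\ov{v})^{-1}\in K_e.
\]
Let $g$ lie in a subgroup with identity $f$, and let $e=fef$ be idempotent.
We say that $g$ is \emph{active at $e$} if $\delta_{u,v}(g)\neq\delta_{u,v}(f)$ for some $u,v\in M_e$.

\begin{lem}\label{active}
Let $M\in\DS$, and let $g$ be a $q$-element of a subgroup $U$.
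Suppose that $g$ is active at $e$, where $K_e$ is a $p$-group and $p\neq q$.
Then there is a function $\eta\colon U\to\F_p$ such that $\eta(gw)\neq\eta(w)$ for some $w\in U$, and such that the following holds.

Let $A$ be an $\F_rU$-module with $A\rtimes U\in\Var(M)$.
Let $\eta'(w)=\lambda'([a,w])$, where $a\in A$ and $\lambda'\colon A\to\F_r$ is linear.
Then the solvability of \eqref{sys} reduces to equation solvability over a finite member of $\Var(M)$.
\end{lem}

\begin{proof}
The functions $w\mapsto\delta_{u,v}(sw)$, with $s\in U$ and $u,v\in M_e$, generate a $p$-group $\Delta$ of functions $U\to K_e$.
Replacing $w$ by $gw$ is a non-trivial automorphism of $\Delta$ of $q$-power order.
By coprime action, $\Delta_1=[\Delta,g]$ is non-trivial and $[\Delta_1,g]=\Delta_1$.
Let $H\leq K_e$ be generated by the values of the functions in $\Delta_1$, and let $\lambda$ be a homomorphism from $H$ onto $\F_p$.
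If $g$ fixed $\lambda\psi$ for every $\psi\in\Delta_1$, then $\lambda$ would annihilate $[\Delta_1,g]=\Delta_1$, which is impossible.
Choose $\psi\in\Delta_1$ such that $g$ does not fix $\eta=\lambda\psi$.

Let $f$ be the identity of $U$, and put
\[
N=\{(u,1,u):u\in U\}\ \cup\ \bigl(fJ_ef\times J_e\times(A\rtimes U)\bigr).
\]
This is a submonoid of $fMf\times M\times(A\rtimes U)$, so it lies in $\Var(M)$.
Since $K_e$ is non-trivial, $1\notin J_e$, and the two parts are disjoint.
We identify the first part with $U$.
We use three expressions over $N$.

First, write $\psi$ as an expression with constants in $fJ_ef$, and replace each constant $s$ by $(s,e,1)$.
The resulting expression $\hat\psi(w)$ always has second coordinate $e$ and third coordinate $1$.
For $w\in U$ it equals $(\psi(w),e,1)$.

Second, choose $z\in K_e$ with $z\neq e$, and replace each constant $s$ of $\tau_z$ by $(e,s,1)$.
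By the form of \eqref{cross}, the resulting expression $\hat\tau(w)$ equals $(e,z,1)$ for $w\in U$, and $(e,e,1)$ otherwise.

Third, with $\varepsilon=(e,e,1)$, let $\hat a(w)$ be the commutator of $(e,e,a)$ and $\varepsilon w\varepsilon$.
Its first two coordinates are always $e$, and for $w\in U$ its third is $[a,w]$.

Now consider the equation
\[
\hat\tau(x_1\cdots x_n)\prod_j\hat\psi(w_j)\prod_j\hat a(w'_j)=(h,z,a').
\]
Its second coordinate holds exactly if all variables lie in $U$.
Hence \eqref{sys} is solvable if and only if this equation is solvable for some $h\in H$ and $a'\in A$ with $\lambda(h)=\alpha$ and $\lambda'(a')=\alpha'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Suppose that equation solvability is in BPP over every finite member of $\Var(M)$.
We show that $M$ is separated.

\emph{Step 1: $M\in\DS$.}
Otherwise $B_2^1\in\Var(M)$, and equation solvability over $B_2^1$ is NP-complete \cite{BMMTT}.
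Here is the reason.
Let $a=E_{12}$ and $b=E_{21}$.
Then $bw_1bw_2\cdots w_kb=b$ holds exactly if every $w_j$ equals $a$.
Moreover, $xyz=yzx=zxy=a$ holds exactly if one of $x,y,z$ is $a$ and the other two are $1$.
This encodes 1-in-3 satisfiability.

\emph{Step 2: (S1) holds.}
Suppose that different primes $p$ and $r$ divide $|K_{e_1}|$ and $|K_{e_2}|$.
For the idempotent $e=(e_1,e_2)$ of $M\times M$ we have $K_e=K_{e_1}\times K_{e_2}$.
So $K_e$ contains an element $z$ of order $pr$.
Over the monoid $J_e\cup\{1\}$, let $y_i$ be $1$ if $x_i=1$ and $0$ otherwise.
Then
\[
\tau_z(x_{i_1}\cdots x_{i_D})=z^{y_{i_1}\cdots y_{i_D}}.
\]
Lift the polynomials $P$ and $R$ of Theorem~\ref{bbr} to the integers.
We can write $z^{rP(y)+pR(y)}=e$ as an equation of length $2^{O(\sqrt m\log m)}$.
It is solvable exactly if the formula is satisfiable, contrary to rETH.
Fix a prime $p_0$ as in (S1).

\emph{Step 3: the subgroups.}
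By Theorem~\ref{fit}, every subgroup of $M$ is metanilpotent.
For different primes $p$ and $q$, write $p\to q$ if some subgroup $G$ has a $q$-element $g$ that does not centralize $O_p(G)$.
By Burnside's theorem, $g$ then acts non-trivially on the Frattini quotient $A$ of $O_p(G)$.
So $w\mapsto\lambda([a,w])$ is not constant on $\langle g\rangle$ for a suitable $a\in A$ and linear $\lambda\colon A\to\F_p$.

For each $q$ there is at most one $p$ with $p\to q$.
Indeed, let $g,A$ and $g',A'$ belong to two different primes, and put $U=\langle(g,g')\rangle$.
The group $(A\times A')\rtimes U$ lies in $\Var(M)$.
In this group $[a,w]$ and $[a',w]$ depend only on the image of $w$ in $U$.
Products of such commutators, with boundedly many right-hand sides, express the systems \eqref{sys} for two non-constant functions.
This contradicts Lemma~\ref{ridge}.

\emph{Step 4: if $q\neq p_0$ and some $q$-element is active, then $r\to q$ implies $r=p_0$.}
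Let $g$ be active at $e$, and let $g'$ and $A$ witness $r\to q$ with $r\neq p_0$.
In $M\times M$ the $q$-element $(g,g')$ is active at $(e,(g')^\omega)$.
Apply Lemma~\ref{active} to $U=\langle(g,g')\rangle$ and $A$, with $\eta'$ not constant.
Again this contradicts Lemma~\ref{ridge}.

\emph{Step 5: if $q\neq p_0$ and $U$ is a subgroup, then no $q$-element of $\gamma_\infty(U)$ is active.}
Suppose that $g$ is such an element, and take $\eta$ from Lemma~\ref{active}, with $A=0$.
Let $V$ be the $\F_{p_0}U$-module spanned by the functions $w\mapsto\eta(wu)$, $u\in U$, where $U$ acts by right translation.
Then $g$ acts non-trivially on $V$.
The solvable group $V\rtimes U$ is not metanilpotent, for otherwise $g$ would lie in $O_q(V\rtimes U)$ and would centralize $V$.
We show that its equivalence problem is in BPP, contrary to Theorem~\ref{fit}.

It suffices to test whether an expression is identically $1$.
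Write the variables as $(v_i,x_i)$ with $v_i\in V$ and $x_i\in U$.
The $U$-component can be tested by equation solvability over $U\in\Var(M)$.
For fixed $x$, the $V$-component is an affine function of $v_1,\dots,v_n$.
So it is enough to test it for the $O(n)$ choices in which at most one $v_i$ is non-zero.
For each choice it has the form $\sum_jw_j(x)\cdot c_j$, with expressions $w_j$ over $U$ and constants $c_j\in V$.
The value of this function at a point of $U$ is a sum of terms $\eta(sw_j(x)u)$ with $s,u\in U$.
By Lemma~\ref{active} we can decide whether such a sum takes a non-zero value.

\emph{Step 6: (S2) and (S3) hold.}
Let $g\in M_e$ be a $q$-element and let $f=g^\omega$.
Replacing $e$ by $(fef)^\omega\in J_e$, we may assume $e=fef$.
Let $g_1$ be the $q$-part of $\ov{g}$, and let $L$ be its normal closure in $G_e$.
Since $x\mapsto\ov{x}K_e$ is a homomorphism, $\ov{g}\in g_1K_e$ and
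\[
N_e(f,g)\leq K_eL.
\]
If $g$ is not active at $e$, then the factor $K_e$ can be omitted.
Indeed, in that case
\[
\ov{ufv}^{\,-1}\,\ov{ugv}=\ov{v}^{\,-1}\ov{g}\,\ov{v}\qquad(u,v\in M_e).
\]
Taking $u=g^i$ and $v=1$, we get $\ov{g^{i+1}}=\ov{g^i}\,\ov{g}$.
Hence $\ov{g}$ is a $q$-element, and $N_e(f,g)=L$.

Let $r\neq q$ be a prime divisor of $|N_e(f,g)|$.
By Lemma~\ref{group}, either $r\to q$, or $r=p_0$ and $g$ is active.
By Steps~3 and~4 there is at most one such $r$ for each $q$, over all $g$ and $e$.
This is (S2).

If $g\in\gamma_\infty(U)$, then $\ov{g}\in\gamma_\infty(G_e)K_e\leq\Fit(G_e)$, so $L$ is a $q$-group.
By Step~5, either $q=p_0$ or $g$ is not active.
In both cases $N_e(f,g)$ is a $q$-group.
This is (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prog}(b)]
A program over a quotient of a subsemigroup lifts to the whole monoid, at the cost of trying boundedly many target values.
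By Step~1 and Theorem~\ref{fit}, we may therefore assume that $M\in\DS$ and that all subgroups are metanilpotent.
By Lemma~\ref{rep}, at least two primes divide the orders of the groups $K_e$ and $\gamma_\infty(G_e)$.

Let $p$ be such a prime.
If $p$ divides $|K_e|$, take $z\in K_e$ of order $p$, and let each bit select $1$ or $e$.
Then $\tau_z$ evaluates polynomials over $\F_p$ as in Step~2.
If $p$ divides $|\gamma_\infty(G_e)|$, note that $\gamma_\infty(G_e)$ lies in the subgroup generated by all $q$-elements with $q\neq p$.
By Lemma~\ref{group}, one such element $g$ does not centralize $O_p(G_e)$.
Let each bit select $e$ or $g$.
Then Lemma~\ref{ridge} evaluates polynomials over $\F_p$ in the group $A\rtimes\langle g\rangle$ of Step~3.

We do this for two different primes, one in each coordinate of $M\times M$.
The resulting program evaluates both polynomials of Theorem~\ref{bbr} and has length $2^{O(\sqrt m\log m)}$.
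By rETH, satisfiability of such programs is not in BPP.
\end{proof}

Finally, we show that under rETH the conclusion of Theorem~\ref{prog}(a) implies \eqref{cdh}.
Suppose that \eqref{cdh} fails for some $\F$ and $d$, for every $c>0$.
For each $\epsilon>0$ there is then a $k$ with $\sigma(k)\leq2^{\epsilon k}$.
Grouping the clauses $k$ at a time, we write a 3-CNF formula with $m$ clauses as a sum of $O(2^{\epsilon m})$ functions $\zeta^{P_j}$.
Here the $P_j$ are polynomials of degree at most $3d$ over $\Zb_{|\F|-1}$.

Let $U$ be the unitriangular group of degree $3d+1$ over this ring, and let $z=I+E_{1,3d+1}$.
Iterated commutators give programs of polynomial length for the elements $z^{P_j}$.
Choose a non-zero $v$ in the group algebra $\F U$ with $zv=\zeta v$.
In $\F U\rtimes U$, the product of the conjugates $z^{P_j}vz^{-P_j}$ is $\bigl(\sum_j\zeta^{P_j}\bigr)v$.
This group does not depend on $\epsilon$, and it is $p$-triangular by Lemma~\ref{rep}.
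A polynomial time algorithm for its programs would decide satisfiability in time $2^{O(\epsilon m)}$ for every $\epsilon>0$, contrary to rETH.

\end{document}
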